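\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cP{\mathcal P}
\newcommand\cN{\mathcal N}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}
\title{On the Conway Polynomial of Positive Arborescent Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Stoimenow's conjecture that the Conway polynomial of a positive link has log-concave coefficients.
We prove it for every positive arborescent diagram, and more generally for the diagrams obtained by repeatedly gluing special alternating tangles.
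As an application, we also prove it when such tangles, with alternately oriented ends, are placed on the edges of an arbitrary connected plane graph.
The conjecture for all positive links remains open.
\end{abstract}

\section{Introduction}
\label{introduction}
The coefficients of the Alexander polynomial reflect the combinatorics of a link diagram in ways that are only partly understood.
The best known problem of this kind is Fox's conjecture \cite{Fox62} that their absolute values form a trapezoidal sequence for an alternating knot.
Hartley \cite{Hartley79} proved it for two-bridge knots, and Murasugi \cite{Murasugi85} for a large class of alternating arborescent knots.
Hafner, M\'esz\'aros and Vidinas \cite{HMV24} proved the stronger property of log-concavity for special alternating links, using the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH20}.

There is a parallel problem for {\it positive} links, that is, links having a diagram with only positive crossings.
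Here the natural normalization is the Conway polynomial.
For a link $L$ with $\mu$ components, it has the form
$$\nabla(L)=z^{\mu-1}(a_0+a_1z^2+a_2z^4+\cdots).$$
Van Buskirk \cite{VB85} and Cromwell \cite{Cromwell89} showed that $a_j\geq 0$ for positive braids and positive links respectively.
Stoimenow conjectured that
$$a_j^2\geq a_{j-1}a_{j+1}\quad\text{for all $j$}$$
whenever $L$ is positive (see \cite{Stoimenow05}, \cite{Stoimenow14}).
He proved this for special alternating links, for which $\sum_j a_jy^j$ has only real zeros (see \cite{FSHM26} for a recent short proof).
A related conjecture for ruling polynomials was proposed by Su, Xie and Yu \cite{SXY26}.
For a general positive link the zeros need not be real, and the argument for special alternating links does not apply.
Our purpose is to prove Stoimenow's conjecture for a natural class of diagrams in which non-real zeros do occur.

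By a {\it tangle} we mean an oriented tangle diagram in a disc with four endpoints.
Two tangles can be {\it glued} along a pair of adjacent endpoints of each, provided that the orientations match.
A {\it closure} of a tangle is the link diagram obtained by joining its endpoints by two disjoint arcs outside the disc, compatibly with the orientation.
A link diagram is {\it arborescent} (or algebraic in the sense of Conway \cite{Conway70}) if it is a closure of a tangle obtained by repeated gluing from single crossings and pairs of disjoint arcs.
The standard diagrams of two-bridge, pretzel and Montesinos links are examples.
We say that $\nabla(L)$ is {\it log-concave} if $(a_j)$ is a non-negative log-concave sequence without internal zeros.

\begin{thm}[Corollary \ref{arborescent}]
\label{thm A}
The Conway polynomial of a positive arborescent diagram is log-concave.
In particular, the sequence $(a_j)$ is unimodal.
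\end{thm}

Note that a single diagram is required to be both positive and arborescent.
For these diagrams, the zeros of $\sum_j a_jy^j$ can have argument arbitrarily close to $\pi/2$ (see Example \ref{zeros}).
So Theorem \ref{thm A} does not follow even from the classical criterion that a real polynomial with positive leading coefficient is log-concave if its zeros lie in the sector $|\arg y|\geq 2\pi/3$.

The crossings in Theorem \ref{thm A} may be replaced by much larger pieces.
In \S\ref{special section} we define {\it special alternating tangles}.
For instance, removing one crossing from a connected positive alternating diagram leaves such a tangle.
The following theorem therefore contains both Theorem \ref{thm A} and the log-concavity for special alternating links.

\begin{thm}[Theorem \ref{special theo}]
\label{thm B}
Let $T$ be a tangle obtained by repeated gluing from positive crossings, pairs of disjoint arcs and special alternating tangles.
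Then the Conway polynomial of any closure of $T$ is log-concave.
\end{thm}

In Theorem \ref{thm B}, the pieces are assembled along a tree.
We can remove this restriction in the last step of the construction if the endpoints of the pieces are alternately incoming and outgoing.
Let $\Gamma$ be a connected plane graph.
Thicken its vertices to discs and its edges to bands, and take the oriented boundary of the resulting planar surface.
Let $\Gamma((T_e)_e)$ denote the diagram obtained by replacing the two sides of each band $e$ by a tangle $T_e$ with the same oriented endpoints.

\begin{thm}[Theorem \ref{graph theo}]
\label{thm C}
Assume that each $T_e$ is as in Theorem \ref{thm B}.
Then the Conway polynomial of $\Gamma((T_e)_e)$ is log-concave.
\end{thm}

We do not prove Stoimenow's conjecture in full.
In particular, general positive braids are not covered by these theorems.

As in \cite{Murasugi85}, we argue by induction on the construction of the diagram.
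The difficulty is that log-concavity is not preserved by sums.
A tangle has two coordinates in the Conway skein module, and we compare them in the likelihood ratio order.
This order was used in a similar way for genus polynomials of graphs by Gross, Mansour, Tucker and Wang \cite{GMTW15}.
The key point is the choice of coordinates.
For a tangle oriented like a $2$-braid, the required comparison fails in the basis $1,\sigma$, but the induction closes in the basis $1,\frac{1}{2}(\sigma+\sigma^{-1})$.
This choice leaves no room to spare (see Remark \ref{sharp}).

In \S\ref{preliminaries} we collect the facts on tangles and log-concave polynomials that we need.
The main tool is a form of Efron's monotonicity theorem (Lemma \ref{Efron}).
In \S\ref{good section} we introduce good tangles and show that they are closed under gluing, which gives Theorem \ref{thm A}.
In \S\ref{special section} we show that special alternating tangles are good.
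In \S\ref{graph section} we deduce Theorem \ref{thm C} from the theory of Lorentzian polynomials.

\section{Preliminaries}
\label{preliminaries}
\subsection{Notation}
Let $\cP_0$ (resp.\ $\cP_1$) be the set of Laurent polynomials in $z$ with non-negative real coefficients in which only even (resp.\ odd) powers occur.
Set $\cP=\cP_0\cup\cP_1$.
The zero polynomial has both parities.
We write $f_i$ for the coefficient of $z^i$ in $f$, except where a subscript labels a tangle or an edge.

We say that $f\in\cP$ is {\it log-concave} if $f_i^2\geq f_{i-2}f_{i+2}$ for all $i$ and the set $\{i\mid f_i\neq 0\}$ is empty or of the form $\{k,k+2,\ldots,l\}$.
In this case the ratios $f_{i+2}/f_i$ are non-increasing on this set, and hence
\begin{equation}
\label{PF2}
f_if_j\geq f_kf_l\quad\text{if $k<i,j<l$, $\ i+j=k+l$ and $i\equiv k$ (mod $2$).}
\end{equation}

\subsection{The Conway Polynomial and Tangles}
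\label{tangles}
The Conway polynomial is the invariant of oriented links that takes the value $1$ on the unknot and satisfies the skein relation
$$\nabla(L_+)=\nabla(L_-)+z\nabla(L_0).$$
It vanishes on split links.
The following lemma is due to Cromwell \cite{Cromwell89}.
We include the short proof.

\begin{lemm}
\label{Cromwell}
If a diagram has at most one negative crossing, then its Conway polynomial has non-negative coefficients.
\end{lemm}
\begin{proof}
We prove this for any diagram with an oriented path $\gamma$ along one component such that every crossing met by $\gamma$ is first met as an overpass and every other crossing is positive.
If there is exactly one negative crossing, a short overpass there is such a path.
If there is none, a constant path will do.

We use induction on the number of crossings not met by $\gamma$.
Extend $\gamma$ until it closes up or arrives at a new crossing.
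If it closes up, then it is an unknot lying above the other components, and $\nabla\in\{0,1\}$.
If it arrives as an overpass, we extend $\gamma$ through the crossing and apply the induction hypothesis.
If it arrives as an underpass, we apply the skein relation at this positive crossing.
The induction hypothesis then applies to both the switched and the smoothed diagram.
\end{proof}

A tangle $T$ has two incoming and two outgoing endpoints.
We say that $T$ is {\it parallel} if the incoming endpoints are adjacent, and {\it antiparallel} otherwise.
We set $\ep(T)=1$ in the first case and $\ep(T)=0$ in the second.
A {\it side} of $T$ is a pair of adjacent endpoints.
It is {\it mixed} if it consists of an incoming and an outgoing endpoint.

Choose a mixed side and draw it on the left, so that the right side is also mixed.
Let $U$ be the crossingless tangle that joins the two left endpoints and joins the two right endpoints.
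Let $X$ be the other pair of disjoint arcs if $T$ is antiparallel, and the single positive crossing if $T$ is parallel.

The {\it skein module} is the $\Z[z]$-module generated by the tangles with the given oriented endpoints, modulo Reidemeister moves, the skein relation and the relation that a tangle with a disjoint trivial circle is zero.
Gluing is bilinear on skein modules, and the Conway polynomial of a closure is linear.
By changing crossings until the diagram is descending, we can write
$$T=pU+qX,\qquad p,q\in\Z[z]$$
(cf.\ \cite{Conway70}).
Let $D(T)$ be the closure that joins the two left endpoints and joins the two right endpoints.
If $T$ is antiparallel, let $N(T)$ be the other closure.
Then
\begin{equation}
\label{closures}
\nabla(D(T))=q,\qquad \nabla(N(T))=p.
\end{equation}
Every closure of $T$ is of the form $D(T)$ for some choice of a mixed side.

If $T$ is antiparallel, then a different choice of side at most exchanges $p$ and $q$.
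If $T$ is parallel, then $U$ and $X$ are the $2$-braids $1$ and $\sigma$, whichever mixed side is chosen.
We have $\sigma^2=1+z\sigma$ and $T\sigma^{-1}=(q-zp)+p\sigma$.
Thus
\begin{equation}
\label{negative closure}
\nabla(D(T\sigma^{-1}))=p.
\end{equation}
In particular, $p$ and $q$ are uniquely determined in both cases.

\subsection{The Likelihood Ratio Order}
For $f,g\in\cP$ of the same parity, we write $f\preceq g$ if
$$f_ig_j-f_jg_i\geq 0\quad\text{for all $i<j$.}$$
The left hand side is bilinear and alternating in $(f,g)$.
So the relation is preserved by non-negative linear combinations in either argument.
It is also unaffected by adding a real multiple of one argument to the other, as long as the result lies in $\cP$.
Note that $f$ is log-concave if and only if $f\preceq z^2f$.
The following lemma is standard (cf.\ \cite{Karlin68}).

\begin{lemm}
\label{order}
Let $f,g,h\in\cP$.
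\begin{itemize}
\item[(i)] If $f\preceq g\preceq h$ and $g\neq 0$, then $f\preceq h$.
\item[(ii)] If $f\preceq g$ and $h$ is log-concave, then $fh\preceq gh$.
In particular, a product of log-concave polynomials is log-concave.
\end{itemize}
\end{lemm}
\begin{proof}
For (i), let $i<j$.
We may assume that $f_jh_i>0$.
Choose $k$ with $g_k>0$.
If $k<j$, then $f_kg_j\geq f_jg_k$ gives $g_j>0$, and then $g_ih_j\geq g_jh_i$ gives $g_i>0$.
If $k\geq j$, then $g_ih_k\geq g_kh_i$ gives $g_i>0$, and then $f_ig_j\geq f_jg_i$ gives $g_j>0$.
Multiplying $f_ig_j\geq f_jg_i$ by $g_ih_j\geq g_jh_i$ and dividing by $g_ig_j$, we obtain (i).

The assertion (ii) follows from \eqref{PF2} and the Cauchy--Binet formula
$$(fh)_i(gh)_j-(fh)_j(gh)_i=\sum_{k<l}(f_kg_l-f_lg_k)(h_{i-k}h_{j-l}-h_{i-l}h_{j-k}).$$
For the last statement, take $g=z^2f$.
\end{proof}

The next lemma is a form of Efron's monotonicity theorem \cite{Efron65}.
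It is essential for us that $f$ and $f'$ are not assumed to be log-concave.

\begin{lemm}
\label{Efron}
Assume that $f\preceq g$ and $f'\preceq g'$, where $g$ and $g'$ are non-zero and log-concave.
Then $ff'\preceq gg'$.
\end{lemm}
\begin{proof}
Let $\{k,k+2,\ldots,l\}$ be the support of $g$.
It follows from $f\preceq g$ that $f_i=0$ for $i>l$ and that $f_i/g_i$ is non-increasing on the support of $g$.
Hence $f$ is a non-negative linear combination of the monomials $z^i$ with $i<k$, $i\equiv k$ (mod $2$), and the truncations $\sum_{i\le j}g_iz^i$ with $k\le j\le l$.
Let $h$ be one of these polynomials.
Then $h$ is non-zero and log-concave, and $h\preceq g$.
By Lemma \ref{order}, we have $hf'\preceq hg'\preceq gg'$ and hence $hf'\preceq gg'$.
The lemma follows by linearity.
\end{proof}

For $f,g\in\cP$ of opposite parity, we write $f\sim g$ if both are log-concave and
$$f\preceq zg,\qquad g\preceq zf.$$
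This relation is symmetric but not transitive.

\begin{lemm}
\label{sim}
\begin{itemize}
\item[(i)] If $f,g\neq 0$, $f\preceq zg$ and $g\preceq zf$, then $f\sim g$.
\item[(ii)] If $g\neq 0$, $f\sim g$ and $f'\sim g$, then $\alpha f+\alpha' f'\sim g$ for all $\alpha,\alpha'\geq 0$.
\item[(iii)] If $f\sim g$ and $h$ is log-concave, then $fh\sim gh$.
\item[(iv)] If $g$ is log-concave, then $zg\sim g$ and $z^{-1}g\sim g$.
\end{itemize}
\end{lemm}
\begin{proof}
In (i), we have $f\preceq zg\preceq z^2f$.
So $f$ is log-concave by Lemma \ref{order} (i), and the same holds for $g$.
The assertion (ii) is clear if $\alpha f+\alpha'f'=0$, and otherwise follows from (i) and linearity.
Finally, (iii) follows from Lemma \ref{order} (ii), and (iv) from $g\preceq z^2g$.
\end{proof}

\subsection{Lorentzian Polynomials}
This subsection is used only in \S\ref{graph section}.
A set $J\subset\Z_{\geq 0}^n$ is {\it M-convex} if for any $\alpha,\beta\in J$ and any $i$ with $\alpha_i>\beta_i$, there exists $j$ with $\alpha_j<\beta_j$ and $\alpha-e_i+e_j\in J$.
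For example, the lattice points of a box with a prescribed coordinate sum form an M-convex set.
A homogeneous polynomial of degree $d$ with non-negative coefficients is {\it Lorentzian} if its support is M-convex and the Hessian of each partial derivative of order $d-2$ has at most one positive eigenvalue (cf.\ \cite[Theorem 2.25]{BH20}).
Let $\cN$ be the linear operator sending a monomial $x^\alpha$ to $x^\alpha/\alpha!$.
The following statements are \cite[Theorem 2.10 \& Corollary 2.11]{BH20}, \cite[Corollary 3.8]{BH20}, \cite[Theorem 3.10]{BH20} and \cite[Example 2.26]{BH20} respectively.

\begin{theo}
\label{Lorentzian}
\begin{itemize}
\item[(i)] Taking a partial derivative and setting a variable equal to $0$ preserve the Lorentzian property.
\item[(ii)] If $\cN(P)$ and $\cN(Q)$ are Lorentzian, then so is $\cN(PQ)$.
\item[(iii)] For a connected graph, the polynomial $\sum_B\prod_{e\in B}x_e$, where $B$ runs over the spanning trees, is Lorentzian.
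\item[(iv)] If $\cN(\sum_jc_jy^js^{d-j})$ is Lorentzian, then $(c_j)$ is log-concave without internal zeros.
\end{itemize}
\end{theo}

\section{Good Tangles}
\label{good section}
\subsection{Setting}
Let $T=pU+qX$ be a tangle as in \S\ref{tangles}.
We set
$$m=p+\tfrac{1}{2}\ep(T)zq.$$
Thus $m=p$ if $T$ is antiparallel, and $T=m+q\cdot\frac12(\sigma+\sigma^{-1})$ if $T$ is parallel.
We say that $T$ is {\it good} if
$$p\in\cP\quad\text{and}\quad m\sim q.$$
This does not depend on the choice of a mixed side, because $\sim$ is symmetric.
A pair of disjoint arcs is good, since $\{m,q\}=\{0,1\}$.
A positive crossing is good, since $(p,m,q)=(0,\frac z2,1)$.
By \eqref{closures}, every closure of a good tangle has a log-concave Conway polynomial.

Let $T$ be obtained by gluing $T_1$ and $T_2$.
We denote by $p_i,q_i,m_i,\ep_i$ the data attached to $T_i$.
There are two cases.
If the glued sides are mixed, we draw $T_1$ to the left of $T_2$ and write $T=T_1\oplus T_2$.
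Otherwise both tangles are parallel and are composed like braids, and we write $T=T_1T_2$.

\subsection{Computation in the Skein Module}
\begin{lemm}
\label{sum formula}
If $T=T_1\oplus T_2$, then
$$q=q_1q_2,\qquad p=p_1q_2+q_1p_2+\ep_1\ep_2zq_1q_2,\qquad m=m_1q_2+q_1m_2.$$
\end{lemm}
\begin{proof}
The tangle $U\oplus U$ contains a trivial circle and hence is zero.
We have $U\oplus X=X\oplus U=U$, after a first Reidemeister move if $X$ is a crossing.
If $\ep_1\ep_2=0$, then $X\oplus X=X$.
If $\ep_1=\ep_2=1$, then $X\oplus X$ is a positive antiparallel clasp, which equals $X+zU$ by the skein relation.
This proves the formulas for $q$ and $p$.
The formula for $m$ follows from $\ep(T)=\ep_1+\ep_2-2\ep_1\ep_2$.
\end{proof}

\begin{lemm}
\label{sum}
If $T_1$ and $T_2$ are good, then so is $T_1\oplus T_2$.
\end{lemm}
\begin{proof}
By Lemma \ref{sim} (iii), we have $m_1q_2\sim q$ and $q_1m_2\sim q$.
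If $q\neq 0$, then $m\sim q$ by Lemma \ref{sim} (ii).
If $q=0$, then one of the two summands of $m$ vanishes, and again $m\sim q$.
The polynomial $p$ has the parity of $m$, and its coefficients are non-negative by Lemma \ref{sum formula}.
\end{proof}

We now turn to the second kind of gluing, which is the main step.

\begin{lemm}
\label{product}
If $T_1$ and $T_2$ are good parallel tangles, then so is $T_1T_2$.
\end{lemm}
\begin{proof}
Set $d_i=p_i+zq_i=m_i+\frac12zq_i$.
Expanding $(p_1+q_1\sigma)(p_2+q_2\sigma)$ by $\sigma^2=1+z\sigma$, we obtain
\begin{align}
p&=p_1p_2+q_1q_2,\label{p}\\
q&=p_1q_2+q_1p_2+zq_1q_2=m_1q_2+q_1m_2,\label{q}\\
m&=m_1m_2+q_1q_2+\tfrac14z^2q_1q_2,\label{m}\\
zq&=d_1d_2-p_1p_2.\label{zq}
\end{align}
In particular, $p\in\cP$.
If $q_1=0$, then $(m,q)=(m_1m_2,m_1q_2)$ and $m\sim q$ by Lemma \ref{sim} (iii).
The case $q_2=0$ is the same.
So we may assume that $q_1q_2\neq 0$.
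Then $m_i,d_i,m,q$ are all non-zero.
By Lemma \ref{sim} (i), it is enough to show that $q\preceq zm$ and $m\preceq zq$.

We first prove $q\preceq zm$.
Multiplying $q_2\preceq zm_2$ by $m_1$, and $m_1\preceq zq_1$ by $q_2$, we have
$$m_1q_2\preceq zm_1m_2,\qquad m_1q_2\preceq zq_1q_2\preceq z^3q_1q_2,$$
where the last relation holds because $q_1q_2$ is log-concave.
Thus $m_1q_2\preceq zm$ by \eqref{m} and Lemma \ref{order} (i).
By symmetry, $q_1m_2\preceq zm$.
Hence $q\preceq zm$ by \eqref{q}.

We next prove $m\preceq zq$.
Since $m=p+\frac12zq$, this is equivalent to $p\preceq zq$.
We treat the two terms of \eqref{p} separately.
It follows from $q_i\preceq zm_i$ that $q_1q_2\preceq zm_1q_2$ and $q_1q_2\preceq zq_1m_2$.
So \eqref{q} gives
$$q_1q_2\preceq zq.$$
By Lemma \ref{sim} (ii) and (iv), we have $d_i\sim q_i$, and in particular $d_i$ is log-concave.
The relation $m_i\preceq zq_i$ implies $p_i\preceq zq_i$ and hence $p_i\preceq d_i$.
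Therefore $p_1p_2\preceq d_1d_2$ by Lemma \ref{Efron}.
Subtracting $p_1p_2$ from the right hand side and using \eqref{zq}, we obtain
$$p_1p_2\preceq zq.$$
Adding the last two displayed relations gives $p\preceq zq$.
\end{proof}

Lemma \ref{sum} and Lemma \ref{product} together yield the following theorem.

\begin{theo}
\label{gluing}
A tangle obtained by repeated gluing from good tangles is good.
The Conway polynomial of any of its closures is log-concave.
\end{theo}

\begin{coro}
\label{arborescent}
The Conway polynomial of a positive arborescent diagram is log-concave.
\end{coro}
\begin{proof}
The orientation of the diagram restricts to each tangle occurring in its construction.
The initial tangles are positive crossings and pairs of disjoint arcs, which are good.
So Theorem \ref{gluing} applies.
\end{proof}

\begin{exam}
\label{zeros}
A positive antiparallel clasp drawn vertically equals $U+zX$.
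Let $T_r$ be the $\oplus$-sum of $r$ such clasps and one positive crossing.
Then $T_r=z^{r-1}(r+z\sigma)$ by Lemma \ref{sum formula}.
The diagram $D(T_r^k)$ is positive and arborescent.
For example,
$$\nabla(D(T_3^3))=z^7(27+10z^2+z^4),$$
and $27+10y+y^2$ has no real zeros.

Write $z=t^{1/2}-t^{-1/2}$.
The eigenvalues of $\sigma$ are $t^{1/2}$ and $-t^{-1/2}$.
So, up to the common factor $z^{k(r-1)}$, the coordinates of $T_r^k$ are given by
$$p=\frac{A_++tA_-}{t+1},\qquad zq=\frac{t-1}{t+1}(A_+-A_-),\qquad\text{where $A_\pm=(r-1+t^{\pm1})^k$.}$$
Substitute $z^2=ry$ and let $r\to\infty$.
Then $r^{-k}p\to 1$ and $r^{-k}zq\to(1+y)^k-1$ for each $y>0$.
Since these are polynomials in $y$ of bounded degree, their coefficients also converge.
Hence $\nabla(D(T_r^k))$ has a zero at which $z^2/r$ tends to $e^{2\pi i/k}-1$.
For $k\geq 2$, the argument of this number is $\frac{\pi}{2}+\frac{\pi}{k}$.
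\end{exam}

\begin{rema}
\label{sharp}
The constant $\frac12$ in the definition of $m$ cannot be decreased.
Indeed, assume that $q\preceq z(p+\theta zq)$ for all the tangles $T_r^k$.
Comparing the two lowest coefficients in the above limit, we obtain $\frac{k-1}{2}\le\theta k$ for all $k$.
Thus $\theta\geq\frac12$.
In particular, $p\sim q$ is false in general.
\end{rema}

\section{Special Alternating Tangles}
\label{special section}
\subsection{Seifert Matrices}
Let $T$ be a tangle with a chosen mixed side.
For $\ell\geq 1$ with $\ell\equiv\ep(T)$ (mod $2$), we set
$$D_\ell=N(T\oplus\underbrace{\sigma\oplus\cdots\oplus\sigma}_{\ell}).$$
Here each $\sigma$ is the positive crossing whose orientation is determined by the tangle on its left.
By Lemma \ref{sum formula} and \eqref{closures}, we have
\begin{equation}
\label{twist}
\nabla(D_\ell)=m+\tfrac{\ell}{2}zq.
\end{equation}
We say that $T$ is {\it special alternating} if, for some choice of the side and of $\ell$, the diagram $D_\ell$ is connected, positive and alternating.
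Then $D_{\ell+2}$ has the same properties.
The case $\ell=1$ is the complement of a crossing in a connected positive alternating diagram on the sphere.

We recall the Seifert matrix of a connected positive alternating diagram $D$ (cf.\ \cite{MS03}).
The Seifert circles of $D$ bound the regions of one checkerboard color.
Let $R_0,\ldots,R_n$ be the regions of the other color.
At a crossing $\chi$, the corner between the two incoming (resp.\ outgoing) strands lies in one of them, say $R_{i(\chi)}$ (resp.\ $R_{o(\chi)}$).
The edges $i(\chi)\to o(\chi)$ form a connected directed graph in which the indegree of each vertex equals its outdegree.
Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$, and set $e_0=0$ and
$$v_\chi=e_{o(\chi)}-e_{i(\chi)},\qquad V=\sum_\chi e_{o(\chi)}v_\chi^{\mathsf T},\qquad \Omega=V-V^{\mathsf T}.$$
Then $V+V^{\mathsf T}=\sum_\chi v_\chi v_\chi^{\mathsf T}$, and this matrix is positive definite.
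Up to sign and transposition, $V$ is the Seifert matrix of $D$ with respect to the loops around $R_1,\ldots,R_n$.
Setting $z=t^{1/2}-t^{-1/2}$ and $c=\frac12(t^{1/2}+t^{-1/2})$, we therefore have
\begin{equation}
\label{Seifert}
\nabla(D)=\det(t^{1/2}V-t^{-1/2}V^{\mathsf T})=\det\Big(\frac z2\sum_\chi v_\chi v_\chi^{\mathsf T}+c\,\Omega\Big).
\end{equation}
The sign is correct by Lemma \ref{Cromwell}, because the determinant is positive for $t>1$.
Note that $c^2=1+\frac14z^2$.

\begin{lemm}
\label{determinant}
Let $T$ be special alternating.
Then there exist a real positive semi-definite symmetric matrix $S$, a real skew-symmetric matrix $\Omega$ and a real vector $v$ such that $S+vv^{\mathsf T}$ is positive definite and
$$m+xq=\det\big(\tfrac z2S+c\,\Omega+xvv^{\mathsf T}\big)$$
for an indeterminate $x$.
\end{lemm}
\begin{proof}
We apply the above to $D_\ell$.
The $\ell$ added crossings give edges between the region above the twist and the region below it, in alternating directions.
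So their vectors are $\pm v$ for a single vector $v$.
Let $S$ be the sum of $v_\chi v_\chi^{\mathsf T}$ over the crossings of $T$.
Then $S+\ell vv^{\mathsf T}$ is positive definite, and hence so is $S+vv^{\mathsf T}$.
Passing from $D_\ell$ to $D_{\ell+2}$ adds two opposite edges.
This adds $vv^{\mathsf T}$ to $V$ and does not change $\Omega$.
By \eqref{twist} and \eqref{Seifert}, the asserted identity holds for $x=\frac{\ell}{2}z$ and for $x=\frac{\ell+2}{2}z$.
Both sides have degree at most $1$ in $x$, so it holds identically.
\end{proof}

\subsection{Comparison of the Coordinates}
The definiteness of $V+V^{\mathsf T}$ is the classical reason why the Alexander polynomial of a special alternating link has its zeros on the unit circle (cf.\ \cite{FSHM26}).
We need a version of this argument for the pair $(m,q)$.
In this subsection, we also use $\cP$, $\preceq$ and $\sim$ for polynomials in a variable $w$.

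\begin{lemm}
\label{Foster}
Let $S,\Omega,v$ be as in Lemma \ref{determinant}, of size $n$.
Define $F,G\in\R[w]$ by
$$F+xG=\det(wS+\Omega+xvv^{\mathsf T}).$$
Then $F$ (resp.\ $G$) has the parity of $n$ (resp.\ $n-1$) and degree at most $n$ (resp.\ $n-1$).
Each of them is a product of a non-negative constant and factors of the form $w$ or $w^2+\omega$ with $\omega>0$.
Moreover, $F\sim G$.
\end{lemm}
\begin{proof}
The bounds on the degrees are clear, and the parities follow by transposing the matrix.
Assume that $\Real w>0$ and $\Real x>0$.
For $0\neq\xi\in\C^n$, we have
$$\Real\big(\xi^*(wS+\Omega+xvv^{\mathsf T})\xi\big)=(\Real w)\,\xi^*S\xi+(\Real x)\,|v^{\mathsf T}\xi|^2>0.$$
So $F(w)+xG(w)\neq 0$.
If $w$ and $x$ are real, then this determinant is positive, since the symmetric part of the matrix is positive definite.
Let $x\to 0$ or $x\to\infty$.
By Hurwitz's theorem, each of $F$ and $G$ either vanishes identically or has no zeros with $\Real w>0$.
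Both are non-negative for $w>0$.
Together with the parities, this gives the asserted factorization.
In particular, $F$ and $G$ are log-concave.

To prove $F\sim G$, we may assume that $FG\neq 0$.
Then $F/G$ is an odd real rational function with $\Real(F/G)\geq 0$ for $\Real w>0$.
By Foster's reactance theorem \cite{Foster24}, any such function has the form
$$\frac FG=\alpha w+\frac{\beta}{w}+\sum_j\frac{\gamma_jw}{w^2+\omega_j},\qquad \alpha,\beta\geq0,\quad\gamma_j,\omega_j>0.$$
Each $H_j=G/(w^2+\omega_j)$ is a log-concave polynomial.
Since $w\sim w^2+\omega_j$, Lemma \ref{sim} (iii) gives $wH_j\sim G$.
Hence
$$F=\alpha wG+\beta w^{-1}G+\sum_j\gamma_jwH_j\sim G$$
by Lemma \ref{sim} (ii) and (iv).
\end{proof}

It remains to return to the variable $z$.
For a polynomial $F\in\cP$ in $w$ of degree at most $n$ and with the parity of $n$, we set
$$\rho_n(F)=c^nF\Big(\frac{z}{2c}\Big)=\sum_kF_k\,\varphi^{(k)},\qquad\text{where $\varphi^{(k)}=\Big(\frac z2\Big)^k\Big(1+\frac{z^2}{4}\Big)^{\frac{n-k}{2}}$.}$$

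\begin{lemm}
\label{rho}
If $F$ and $F'$ are two such polynomials and $F\preceq F'$, then $\rho_n(F)\preceq\rho_n(F')$.
\end{lemm}
\begin{proof}
Let $k<l\le n$ have the parity of $n$.
Then $\varphi^{(k)}=(1+4z^{-2})^{(l-k)/2}\varphi^{(l)}$.
Since $(1+4z^{-2})^{(l-k)/2}\preceq 1$ and $\varphi^{(l)}$ is log-concave, we have $\varphi^{(k)}\preceq\varphi^{(l)}$.
Therefore, for $i<j$,
$$\rho_n(F)_i\rho_n(F')_j-\rho_n(F)_j\rho_n(F')_i=\sum_{k<l}(F_kF'_l-F_lF'_k)\big(\varphi^{(k)}_i\varphi^{(l)}_j-\varphi^{(k)}_j\varphi^{(l)}_i\big)$$
is non-negative.
\end{proof}

\begin{prop}
\label{special good}
A special alternating tangle is good.
\end{prop}
\begin{proof}
By Lemma \ref{determinant}, we have $m=\rho_n(F)$ and $q=\rho_{n-1}(G)$ with $F,G$ as in Lemma \ref{Foster}.
The factorization of $F$ and $G$ shows that $m$ and $q$ are products of powers of $z$ and factors $\alpha+\beta z^2$ with $\alpha,\beta\geq 0$.
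So they are log-concave.
If $q=0$, this already gives $m\sim q$.

Assume that $q\neq 0$.
Applying Lemma \ref{rho} to $F\preceq wG$ and $G\preceq wF$, we obtain
$$m\preceq\rho_n(wG)=\tfrac12zq,\qquad (1+\tfrac14z^2)q=\rho_{n+1}(G)\preceq\rho_{n+1}(wF)=\tfrac12zm.$$
Since $q$ is log-concave, we also have $q\preceq(1+\frac14z^2)q$.
Hence $q\preceq zm$ by Lemma \ref{order} (i).
Thus $m\sim q$.

If $T$ is antiparallel, then $p=m\in\cP$.
If $T$ is parallel, then $p\in\cP$ by \eqref{negative closure} and Lemma \ref{Cromwell}.
\end{proof}

From Theorem \ref{gluing} and Proposition \ref{special good}, we conclude the following.

\begin{theo}
\label{special theo}
Let $T$ be obtained by repeated gluing from positive crossings, pairs of disjoint arcs and special alternating tangles.
Then $T$ is good.
In particular, the Conway polynomial of any closure of $T$ is log-concave.
\end{theo}

\section{Tangles on a Plane Graph}
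\label{graph section}
Let $\Gamma$ be a connected plane graph, and let $\Gamma((T_e)_e)$ be the diagram defined in \S\ref{introduction}.
Each $T_e$ is antiparallel.
We write $T_e=p_eU+q_eX$, where $X$ consists of the two sides of the band $e$ and $U$ corresponds to deleting this band.
The boundary of a thickened spanning subgraph of $\Gamma$ is a trivial link.
It has a single component exactly when the subgraph is a tree.
Hence
\begin{equation}
\label{tree formula}
\nabla(\Gamma((T_e)_e))=\sum_B\prod_{e\in B}q_e\prod_{e\notin B}p_e,
\end{equation}
where $B$ runs over the spanning trees of $\Gamma$.
By Theorem \ref{special theo}, the following result implies Theorem \ref{thm C}.

\begin{theo}
\label{graph theo}
If every $T_e$ is good, then $\nabla(\Gamma((T_e)_e))$ is log-concave.
\end{theo}

We first translate the relation $\sim$ into the language of Lorentzian polynomials.

\begin{lemm}
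\label{encoding}
Assume that $p\sim q$.
Choose integers $k$ and $d\geq 1$ such that we can write $p=z^k\sum_{j=0}^{d}\alpha_jz^{2j}$ and $zq=z^k\sum_{j=0}^{d+1}\beta_jz^{2j}$, and set
$$P(x,y,s)=x\sum_j\alpha_jy^js^{d-j}+\sum_j\beta_jy^js^{d+1-j}.$$
Then $\cN(P)$ is Lorentzian.
\end{lemm}
\begin{proof}
We first consider the support.
It is clearly M-convex if $pq=0$.
Otherwise, let the integer intervals $[a,a']$ and $[b,b']$ be the supports of $(\alpha_j)$ and $(\beta_j)$.
The relations $p\preceq zq\preceq z^2p$ imply $a\le b\le a+1$ and $a'\le b'\le a'+1$.
So the support of $P$ is the set of lattice points with coordinate sum $d+1$ in the box
$$[0,1]\times[a,b']\times[d-a',d+1-b].$$
Hence it is M-convex.

The entries of the Hessians to be examined are coefficients of $P$.
If the derivative involves $x$, then the Hessian is either zero or has the single non-zero block
$$\begin{pmatrix}\alpha_{j+2}&\alpha_{j+1}\\ \alpha_{j+1}&\alpha_j\end{pmatrix},$$
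whose determinant is non-positive.
So it has at most one positive eigenvalue.
If the derivative does not involve $x$, then the Hessian has the form
$$H=\begin{pmatrix}0&\alpha_{j+1}&\alpha_j\\ \alpha_{j+1}&\beta_{j+2}&\beta_{j+1}\\ \alpha_j&\beta_{j+1}&\beta_j\end{pmatrix}.$$
Its principal $2\times 2$ minors are non-positive, and $p\preceq zq\preceq z^2p$ gives
$$\det H=\alpha_{j+1}(\alpha_j\beta_{j+1}-\alpha_{j+1}\beta_j)+\alpha_j(\alpha_{j+1}\beta_{j+1}-\alpha_j\beta_{j+2})\geq 0.$$
If $H$ had two positive eigenvalues, then the third would be non-negative.
The sum of the principal $2\times2$ minors would then be positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph theo}]
For each edge $e$, let $P_e(x_e,y,s)$ be the polynomial attached to $p_e\sim q_e$ by Lemma \ref{encoding}.
Set
$$Q=\Big(\sum_B\prod_{e\in B}x_e\Big)\prod_eP_e(x_e,y,s).$$
The first factor is fixed by $\cN$.
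So $\cN(Q)$ is Lorentzian by Theorem \ref{Lorentzian} (ii) and (iii).

Let $R(y,s)$ be the coefficient of $\prod_ex_e$ in $Q$.
Then $\cN(R)$ is obtained from $\cN(Q)$ by differentiating once in each $x_e$ and setting all $x_e$ equal to $0$.
By Theorem \ref{Lorentzian} (i) and (iv), the coefficients of $R$ form a log-concave sequence without internal zeros.
By \eqref{tree formula}, $R(z^2,1)$ equals $\nabla(\Gamma((T_e)_e))$ up to a power of $z$.
This proves the theorem.
\end{proof}

\end{document}
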